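\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1ex}{}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\square$}
\DeclareMathOperator{\Euc}{Euc}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Generic rigidity of plane frameworks with arbitrary forced symmetry}
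\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every group of isometries of the plane, we characterize the colored graphs of generic minimally rigid frameworks with that forced symmetry. Apart from the Maxwell counts, there is exactly one family of obstructions, built from even double cycles. This settles the case of even dihedral groups. The proof rests on a parity criterion for products of pairs of linear forms to be algebraically independent. The same criterion gives a characterization, testable in deterministic polynomial time, for all wallpaper and frieze groups with a flexible lattice.
\end{abstract}

\section{Introduction}
Fix a group $\Gamma$ of isometries of the plane. A \emph{$\Gamma$-framework} is a system of bars of prescribed length, hinged at their ends, that $\Gamma$ permutes with finitely many orbits. It may move only in ways that keep it $\Gamma$-symmetric, and it is \emph{rigid} if every such motion is a motion of the whole plane.

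Malestein and Theran \cite{MT12} determined the generic minimally rigid $\Gamma$-frameworks when $\Gamma$ is generated by one reflection. Here we determine them for every $\Gamma$.

\subsection{The algebraic setup and combinatorial model}
We assume that $\Gamma\le\Euc(2)$ acts freely on the joints, and pass to the quotient. This is a \emph{colored graph} $(G,\bgamma)$: a finite directed multigraph with $n$ vertices and $m$ edges, in which each edge $e$ has a color $\gamma_e\in\Gamma$. A \emph{realization} is a point $\p=(\p_i)\in(\R^2)^n$. The edge $e=ij$ stands for the orbit of the bar from $\p_i$ to $\gamma_e\p_j$, and we put
\begin{equation}\label{eq:length}
\dd_e=\gamma_e\p_j-\p_i,\qquad \ell_e=\|\dd_e\|^2 .
\end{equation}
The realization $\p$ is \emph{rigid} if every nearby realization with the same $\ell_e$ is the image of $\p$ under an isometry commuting with $\Gamma$. It is \emph{minimally rigid} if, in addition, deleting any edge destroys this property. When $\Gamma$ is trivial we assume $n\ge2$.

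The colored graph is \emph{independent} if the differentials of the $\ell_e$ are linearly independent at a generic $\p$. Equivalently, the polynomials $\ell_e$ are algebraically independent. Throughout, ``generic'' means outside a proper algebraic subset.

\subsection{Main Theorem}
Call a colored graph \emph{sparse} if it satisfies the Maxwell counts \eqref{eq:sparse} below. A \emph{Bottema graph} is a doubled cycle of even length, colored in a specific way by a Klein four-group, whose edges may be replaced by Laman graphs. A \emph{$\Gamma$-Laman graph} is a sparse graph with the full number of edges and no Bottema subgraph. Section~\ref{sec:graphs} has the precise definitions.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any subgroup of $\Euc(2)$. A $\Gamma$-colored graph is independent if and only if it is sparse and contains no Bottema graph. In particular, a generic $\Gamma$-framework is minimally rigid if and only if its colored graph is $\Gamma$-Laman.
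\end{theorem}

\begin{corollary}\label{cor:klein}
The Maxwell counts alone characterize generic minimal rigidity if and only if $\Gamma$ contains no Klein four-group.
\end{corollary}

The discrete groups that do contain one are the dihedral groups of order $2k$ with $k$ even, the frieze group $p2mm$, and the wallpaper groups $pmm$, $cmm$, $p4m$, $p4g$ and $p6m$.

Several cases of Theorem~\ref{thm:main} were known. The trivial group gives the theorem of Pollaczek-Geiringer and Laman \cite{PG27,L70}. Reflections and finite rotation groups are in \cite{MT12,MT15,JKT16}, and translation lattices are in \cite{R15}. Bernstein \cite{B22} treated all orientation-preserving groups, and asked about the orientation-reversing ones. Esson, Kastis and Schulze \cite{EKS25} treated $pm$, $cm$ and $pg$.

The closest work is that of Jord\'an, Kaszanitzky and Tanigawa \cite{JKT16}. They proved that the counts suffice for dihedral groups of order $2k$ with $k$ odd. For even $k$ they showed that the counts do not suffice, with Bottema's mechanism and double cycles among their examples, and they left the characterization open. Thus the new content of Theorem~\ref{thm:main} is not that these obstructions exist, but that there are no others. To our knowledge, the theorem is new for the even dihedral groups and for the nine remaining orientation-reversing wallpaper groups.

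\subsection{Products of linear forms and direction networks}\label{sec:introforms}
If $\dd_e=(u,v)$, then $\ell_e=(u+\mathrm{i}v)(u-\mathrm{i}v)$. Bernstein \cite{B22} used this factorization for orientation-preserving groups, where the two factors involve disjoint sets of variables. A reflection mixes the two sets, so we need a statement about arbitrary factors.

Let $E$ be a finite set. For $e\in E$ let $f_e,g_e$ be linear forms on a complex vector space, and put $q_e=f_eg_e$. For $F\subseteq E$, write $\spn F$ for the span of all $f_e$ and $g_e$ with $e\in F$, and $r(F)$ for its dimension. A \emph{transversal} of $F$ selects one of $f_e,g_e$ for each $e\in F$. A non-empty set $F$ is
\begin{itemize}
\item \emph{critical} if $r(F)=|F|$, and $r(X)>|X|$ for every non-empty proper subset $X$ of $F$;
\item \emph{even} if any two of its linearly independent transversals make different selections at an even number of elements.
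\end{itemize}

\begin{theorem}\label{thm:parity}
The products $q_e$, $e\in E$, are algebraically independent if and only if $|F|\le r(F)$ for all $F\subseteq E$ and no critical set is even. This can be decided deterministically with polynomially many arithmetic operations.
\end{theorem}

When the $f_e$ and the $g_e$ involve disjoint variables, every critical set is even. The condition then becomes $|F|\le r(F)-1$ for non-empty $F$, which is Bernstein's theorem on Hadamard products of linear spaces \cite{B22,ADT25}.

The idea behind Theorem~\ref{thm:parity} comes from the \emph{special pairs} of \cite{MT12}. These are direction networks that have a faithful realization but collapse once all directions are turned by $\pi/2$. On a critical set we may write $g=Af$ for a square matrix $A$. Prescribing the directions means prescribing the ratios $g_e/f_e$, that is, a diagonal matrix $D$. Turning them replaces $D$ by $-D$. So we want $D$ with $\det(D-A)=0\ne\det(D+A)$, and we show that this is possible unless all principal minors of $A$ of odd order vanish. In that case $A$ and $-A$ have the same principal minors, and a theorem of Loewy \cite{Lo86} gives enough structure to find the Bottema graphs.

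\subsection{Flexible lattices}\label{sec:introflex}
For a wallpaper or frieze group $\Gamma$, one may also let the lattice deform. Let $L(\gamma)\in\Orth(2)$ be the linear part of $\gamma$. Let $Z$ be the finite-dimensional vector space of maps $c:\Gamma\to\R^2$ for which $\Phi_c(\gamma)\p=L(\gamma)\p+c(\gamma)$ defines an action of $\Gamma$. A realization is now a pair $(\p,c)$, and $\Phi_c(\gamma_e)$ replaces $\gamma_e$ in \eqref{eq:length}. The two factors of $\ell_e$ are linear forms in $(\p,c)$, so the terms of Section~\ref{sec:introforms} apply to sets of edges.

The trivial motions are induced by the isometries whose linear part commutes with $L(\Gamma)$. They form a group of dimension $t^*=3$ if $\Gamma$ preserves orientation, and $t^*=2$ otherwise.

\begin{theorem}\label{thm:flex}
Let $\Gamma$ be any wallpaper or frieze group. A generic $\Gamma$-framework with flexible lattice is minimally rigid if and only if $m=2n+\dim Z-t^*$, every edge set $F$ has $|F|\le r(F)$, and no critical edge set is even. This can be decided deterministically with polynomially many arithmetic operations.
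\end{theorem}

Malestein and Theran \cite{MT13,MT14} gave count characterizations for the five orientation-preserving wallpaper groups. We know of no earlier characterization for the other twelve. Theorem~\ref{thm:flex} is less explicit than Theorem~\ref{thm:main}, since we do not list the even critical graphs. Section~\ref{sec:remarks} shows that the list is longer than for a fixed lattice.

\subsection{Notations and terminology}
We identify a set $X$ of edges with the subgraph it spans, and write $n(X)$ for its number of vertices. Points are $\p_i=(x_i,y_i)$, the matrix $J$ is the rotation by $\pi/2$, and $\sigma=\diag(-1,1)$. A realization is \emph{collapsed} on $X$ if $\dd_e=0$ for all $e\in X$.

For a matrix $A$, the submatrix with rows $X$ and columns $Y$ is $A[X,Y]$, and $A[X]=A[X,X]$. The \emph{digraph} of $A$ has an arc $i\to j$ when $a_{ij}\ne0$. The matrix is \emph{irreducible} if its digraph is strongly connected; this includes all $1\times1$ matrices.

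\section{$\Gamma$-Laman graphs}\label{sec:graphs}
This section defines the colored graphs in Theorem~\ref{thm:main}.

\subsection{The map $\rho$ and switching}
Reversing an edge and inverting its color does not change $\ell_e$, and we do this freely. Multiplying the colors along a walk defines a map $\rho$ from walks to $\Gamma$. The \emph{$\rho$-image} of a connected subgraph is the group formed by the values of $\rho$ on its closed walks at a base vertex. It is well defined up to conjugacy. A subgraph is \emph{orientable} if $\rho$ is orientation-preserving on all its closed walks.

Given isometries $s_i$, one for each vertex, \emph{switching} replaces the color of $e=ij$ by $s_i\gamma_es_j^{-1}$. This amounts to the change of coordinates $\p_i\mapsto s_i\p_i$, so it preserves independence. We allow any $s_i\in\Euc(2)$. By switching the colors of a spanning tree to the identity, we can put all colors of a connected subgraph into its $\rho$-image.

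\subsection{Sparse graphs}
For $H\le\Euc(2)$, let $\delta(H)$ be the dimension of the space of vectors fixed by $L(H)$, and let $t(H)$ be the dimension of the centralizer of $H$. A translation commutes with $H$ exactly when $L(H)$ fixes its vector. The rotations about a point commute with $H$ exactly when $H$ consists of rotations about that point. Hence $t(H)=\delta(H)+1$ if $H$ is a group of rotations about one point, possibly trivial, and $t(H)=\delta(H)$ otherwise. Explicitly,
\[
t(H)=\begin{cases}
3&\text{if $H$ is trivial,}\\
2&\text{if $H$ is a non-trivial group of translations,}\\
1&\text{if $H$ is a non-trivial group of rotations about one point,}\\
1&\text{if $L(H)$ is generated by one reflection,}\\
0&\text{otherwise.}
\end{cases}
\]
For a connected edge set $X$, we write $\delta(X)$ and $t(X)$ for the values on its $\rho$-image. A colored graph is \emph{sparse} if
\begin{equation}\label{eq:sparse}
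|X|\le 2n(X)-t(X)\qquad\text{for every non-empty connected edge set $X$.}
\end{equation}

\subsection{Bottema graphs}
Let $\Delta\le\Euc(2)$ be a Klein four-group. In suitable coordinates $\Delta=\{1,-1,\sigma,-\sigma\}$. Let $\Delta_0$ be any of its three subgroups of order two, and let $k\ge2$ be even. The associated \emph{Bottema cycle} has vertices $1,\dots,k$ and the following edges:
\begin{itemize}
\item for each $i<k$, two edges from $i$ to $i+1$, colored by the two elements of $\Delta_0$;
\item two edges from $k$ to $1$, colored by the two elements of $\Delta\setminus\Delta_0$.
\end{itemize}
For $k=2$ its lift is $K_{4,4}$, realized as Bottema's mechanism.

A \emph{Bottema graph} is obtained from a Bottema cycle, up to switching, by replacing each edge $e=ij$ with a Laman graph $G_e$. The graph $G_e$ contains $i$ and $j$, its other vertices are new, and every walk from $i$ to $j$ in $G_e$ has $\rho$-value $\gamma_e$. We allow $G_e$ to be $e$ itself. Bottema graphs have no loops, and their $\rho$-images are Klein four-groups.

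Replacing an edge of a Laman graph by a Laman graph in this way gives a generically rigid graph with the Laman count, which is again a Laman graph. So the class of Bottema graphs is closed under such replacements.

\begin{prop}\label{prop:bottema}
Bottema graphs are dependent.
\end{prop}
\begin{proof}
Consider a Bottema cycle, with indices modulo $k$. If $\Delta_0=\{1,-1\}$, the two $\ell_e$ of the $i$th pair add up to $2\|\p_i\|^2+2\|\p_{i+1}\|^2$. The alternating sum of these expressions is zero. Otherwise we may take $\Delta_0=\{1,\sigma\}$, and the two $\ell_e$ of the $i$th pair differ by $\pm4x_ix_{i+1}$. The product of these expressions over odd $i$ equals, up to sign, the product over even $i$. In both cases the cycle is dependent.

In a Bottema graph, $G_e$ is generically rigid, so $\ell_e$ is algebraic over the field generated by the squared lengths in $G_e$. If the graph were independent, these fields would be algebraically independent of one another. Their non-constant algebraic elements $\ell_e$ would then be algebraically independent too.
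\end{proof}

\subsection{$\Gamma$-Laman graphs}
A $\Gamma$-colored graph is \emph{$\Gamma$-Laman} if it is sparse, has $m=2n-t(\Gamma)$ edges, and has no Bottema subgraph. When $\Gamma$ is generated by a reflection, these are the reflection-Laman graphs of \cite{MT12}.

\section{Products of linear forms}\label{sec:forms}
We use the notation of Section~\ref{sec:introforms}. We first prove Theorem~\ref{thm:parity}, and then describe the structure of even critical sets.

\subsection{The matrix of a critical set}\label{sec:matrix}
By Rado's theorem \cite{Ra42}, $F$ has a linearly independent transversal if and only if $|X|\le r(X)$ for all $X\subseteq F$. Suppose that this holds and that $r(F)=|F|$. After exchanging some $f_e$ with $g_e$, the $f_e$ form a basis of $\spn F$, and $g=Af$ for a square matrix $A$. For $X\subseteq F$ we have
\begin{equation}\label{eq:rank}
r(X)=|X|+\rank A[X,F\setminus X].
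\end{equation}
Thus $F$ is critical if and only if $A$ is irreducible. The transversal that selects $g_e$ exactly on $X$ is independent if and only if $\det A[X]\ne0$. Thus $F$ is even if and only if all principal minors of $A$ of odd order vanish.

\subsection{Irreducible matrices}
The next lemma is a form of a standard fact about adjugates (cf.\ \cite{HL84}).

\begin{lemma}\label{lem:path}
Let $B$ be a square matrix, $b$ a vector, and $D=\diag(d_i)$ a matrix of indeterminates. Suppose that from every index there is a directed path in the digraph of $B$, possibly of length zero, to an index $j$ with $b_j\ne0$. Then no entry of $(D-B)^{-1}b$ is zero.
\end{lemma}
\begin{proof}
Expand in powers of the $d_j^{-1}$. The $i$th entry is the sum, over walks $i=i_0,\dots,i_s$, of
\[
B_{i_0i_1}\cdots B_{i_{s-1}i_s}\,b_{i_s}/(d_{i_0}\cdots d_{i_s}).
\]
A shortest walk with a non-zero term visits its vertices in order of their distance from $i$. So it is determined by its monomial, and its term does not cancel.
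\end{proof}

\begin{prop}\label{prop:block}
Let $A$ be an irreducible $k\times k$ matrix and $b\in\C^k$. The Jacobian determinant of the map $\xi\mapsto\bigl(\xi_i(A\xi+b)_i\bigr)_i$ vanishes identically if and only if $b=0$ and all principal minors of $A$ of odd order vanish.
\end{prop}
\begin{proof}
For $\xi$ with no zero entry, put $D(\xi)=\diag\bigl((A\xi+b)_i/\xi_i\bigr)$. The Jacobian matrix is $\diag(\xi)(D(\xi)+A)$.

Suppose that $b\ne0$. For a generic diagonal $D$, the matrices $D\pm A$ are invertible, and $\xi=(D-A)^{-1}b$ has no zero entry by Lemma~\ref{lem:path}. Then $D(\xi)=D$, so the Jacobian is non-singular at $\xi$.

From now on let $b=0$, so that $(D(\xi)-A)\xi=0$. If the odd principal minors vanish, then $\det(D+A)=\det(D-A)$ for every diagonal $D$, and the Jacobian determinant is zero.

Conversely, suppose that the Jacobian determinant is zero. The case $k=1$ is clear. For $k\ge2$ write
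\[
A=\begin{pmatrix}a&v^{T}\\u&B\end{pmatrix},\qquad D=\diag(d_1,D'),\qquad R(D')=a+v^{T}(D'-B)^{-1}u .
\]
As $A$ is irreducible, Lemma~\ref{lem:path} applies to $(B,u)$ and to $(B^T,v)$. For generic $D'$, the vector $\xi=(1,(D'-B)^{-1}u)$ therefore has no zero entry, and $D(\xi)=\diag(R(D'),D')$. Taking a Schur complement gives
\[
0=\det(D(\xi)+A)=\det(D'+B)\,\bigl(R(D')+R(-D')\bigr).
\]
Hence $R(-D')=-R(D')$.

Write $\det(D-A)=d_1M-N$, where $M=\det(D'-B)$ and $N$ are polynomials in $D'$. Then $R=N/M$. The function $R$ depends on every variable of $D'$, since
\[
\partial R/\partial d_j=-\bigl(v^T(D'-B)^{-1}\bigr)_j\bigl((D'-B)^{-1}u\bigr)_j\ne0 .
\]
Both $M$ and $N$ have degree at most one in each variable. Cancelling a common factor involving $d_j$ would therefore remove $d_j$ from $R$. So $M$ and $N$ are coprime.

It follows that $M(-D')$ is a constant multiple of $M(D')$, and the leading term shows that the constant is $(-1)^{k-1}$. Then $N(-D')=(-1)^kN(D')$. So every monomial of $\det(D-A)$ has degree congruent to $k$ modulo $2$. The coefficient of $\prod_{i\notin X}d_i$ is $\pm\det A[X]$, which therefore vanishes when $|X|$ is odd.
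\end{proof}

\subsection{Proof of Theorem~\ref{thm:parity}}
The products indexed by $F$ are polynomials in $r(F)$ variables, so $|F|\le r(F)$ is necessary. An even critical set is dependent by Section~\ref{sec:matrix} and Proposition~\ref{prop:block}.

Conversely, suppose that $|F|\le r(F)$ for all $F$. By Rado's theorem we may assume that the $f_e$, $e\in E$, are linearly independent. Complete them to a coordinate system $(f,h)$, and write $g=Af+A_1h$. The Jacobian of the $q_e$ with respect to $f$ is block triangular, with one diagonal block for each strong component $K$ of the digraph of $A$. On $K$ we have $g_K=A[K]f_K+b_K$, where $b_K$ is a vector of linear forms in the coordinates other than $f_K$.

If $b_K$ is not identically zero, give those coordinates values with $b_K\ne0$. Proposition~\ref{prop:block} shows that the determinant of the block is a non-zero polynomial. If $b_K$ is identically zero, then $K$ is critical, and the determinant is non-zero unless $K$ is even. So if no critical set is even, the Jacobian has full rank.

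\paragraph{The algorithm}
Use matroid intersection \cite{E70} to find an independent transversal of $E$. If there is none, the products are dependent. Otherwise compute $A$, $A_1$, and the strong components $K$ with $b_K=0$. By the argument above, the products are dependent exactly when $A[K]$ and $-A[K]$ have the same principal minors for one of these $K$. Chatterjee, Ghosh, Gurjar and Raj \cite[Theorem 1.2]{CGGR24} give a deterministic polynomial-time algorithm that decides, over any field, whether two matrices have equal corresponding principal minors. \eop

\subsection{Cuts}
Let $F$ be critical. A \emph{cut} of $F$ is a subset $S$ such that $S$ and $T=F\setminus S$ both have at least two elements, $r(S)=|S|+1$, and $r(T)=|T|+1$. The space
\[
U_S=\spn S\cap\spn T
\]
then has dimension $2$. By \eqref{eq:rank}, the two rank conditions say that $A[S,T]$ and $A[T,S]$ have rank one. We also use the word cut for such index sets of an arbitrary square matrix.

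\begin{lemma}\label{lem:replace}
Let $S$ be a cut of a critical set $F$, and let $*$ be a new element whose two forms are a basis of $U_S$. Then $T\cup\{*\}$ is critical.
\end{lemma}
\begin{proof}
We have $r(T\cup\{*\})=r(T)=|T|+1$, and non-empty subsets $X$ of $T$ have $r(X)>|X|$. For $X\subsetneq T$ we have $\spn X\cap\spn S=\spn X\cap U_S$. Hence
\[
r(X\cup\{*\})=r(X\cup S)-r(S)+2\ge|X|+2 .\qedhere
\]
\end{proof}

We quote the following theorem of Loewy \cite{Lo86}. Matrices of order at most three are covered by \cite{HL84}, and the statement for all orders is also contained in \cite[Theorem 1.1]{CGGR24}.

\begin{prop}[Loewy]\label{prop:loewy}
Let $A$ and $B$ be complex square matrices with equal corresponding principal minors. If $A$ is irreducible and has no cut, then $B=CAC^{-1}$ or $B=CA^TC^{-1}$ for some invertible diagonal matrix $C$.
\end{prop}

Say that a set $S$ \emph{splits} if $\spn S=W_+\oplus W_-$, where for every $e\in S$ one of $f_e,g_e$ lies in $W_+$ and the other in $W_-$. The next proof passes to a smaller matrix along a minimal cut, a device also used in \cite{CGGR24}.

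\begin{prop}\label{prop:structure}
Let $F$ be critical and even.
\begin{itemize}
\item[(a)] If $F$ has no cut, then $F$ splits, or $\sum_{e\in F}\omega_eq_e=0$ for some scalars $\omega_e$, all non-zero.
\item[(b)] If $S$ is an inclusion-minimal cut, then $S$ splits, or $\sum_{e\in S}\omega_eq_e=\varphi\psi$ for some scalars $\omega_e$, all non-zero, and some basis $\varphi,\psi$ of $U_S$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Apply Proposition~\ref{prop:loewy} to $A$ and $-A$, and write $C=\diag(c_i)$. If $-A=CAC^{-1}$, then $c_i=-c_j$ whenever $a_{ij}\ne0$. By irreducibility, all the $c_j$ equal $\pm c$ for a single number $c$. The spaces $W_\pm=\spn\{f_j:c_j=\pm c\}$ then split $F$. If $-A=CA^TC^{-1}$, then $C^{-1}A$ is skew-symmetric, and $\sum_e q_e/c_e=f^TC^{-1}Af=0$.

(b) Write $A[S,T]=\alpha\beta^T$ and $A[T,S]=\mu\nu^T$. The forms $\varphi=\beta^Tf_T$ and $\psi=\nu^Tf_S$ are a basis of $U_S$. The forms $f_e$ with $e\in S$, together with $f_*=\varphi$, are a basis of $\spn S$. Define matrices indexed by $S\cup\{*\}$ and $T\cup\{*\}$:
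\[
A'=\begin{pmatrix}A[S]&\alpha\\ \nu^T&0\end{pmatrix},\qquad
A''=\begin{pmatrix}A[T]&\mu\\ \beta^T&0\end{pmatrix}.
\]
Then $A'$ maps $(f_S,\varphi)$ to $(g_S,\psi)$. The digraphs of $A'$ and $A''$ arise from that of $A$ by contracting $T$ and $S$, respectively, so both matrices are irreducible.

The matrix $A'$ has no cut. Otherwise, taking complements if necessary, it would have a cut $X\subsetneq S$. The two off-diagonal blocks of $X$ have the same ranks in $A$ as in $A'$, so $X$ would be a smaller cut of $F$.

For $X\subseteq S$ and $Y\subseteq T$, taking Schur complements gives the identity
\[
\det A[X\cup Y]=\det A[X]\det A[Y]-\det A'[X\cup\{*\}]\,\det A''[Y\cup\{*\}].
\]
Choose $Y$ so that $Y\cup\{*\}$ is the vertex set of a shortest directed cycle through $*$ in the digraph of $A''$. This cycle gives the only non-zero term of $\det A''[Y\cup\{*\}]$, so that determinant is non-zero. If $|X|+|Y|$ is odd, then the left side and the first product both vanish. Hence $\det A'[X\cup\{*\}]=0$ unless $|X|\equiv|Y|\pmod 2$.

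Let $\Sigma$ be the diagonal matrix with entries $-1$ on $S$ and $(-1)^{|Y|}$ at $*$. We have shown that $\Sigma A'$ and $A'$ have the same principal minors, so Proposition~\ref{prop:loewy} applies to them.

If $\Sigma A'=CA'C^{-1}$, then $c_i=\Sigma_{ii}c_j$ whenever $a'_{ij}\ne0$. As in (a), the signs of the $c_j$ give a splitting of $S$. If $\Sigma A'=CA'^TC^{-1}$, then $a'_{ij}/c_i=-a'_{ji}/c_j$ for all $i\in S$ and all $j$. Since also $a'_{**}=0$, the matrix $C^{-1}A'$ is skew-symmetric. Therefore $\sum_{e\in S}q_e/c_e+\varphi\psi/c_*=0$.
\end{proof}

\section{Even critical graphs}\label{sec:even}
In this section all colors, and all switchings, lie in $\Orth(2)$. Each $\dd_e=(u,v)$ is then linear in $\p$, and we take $f_e,g_e=u\pm\mathrm{i}v$, so that $q_e=\ell_e$. Switching changes coordinates, rescales these forms, and may exchange them. It does not affect any notion of Section~\ref{sec:forms}.

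The collapsed realizations of a connected edge set $X$ correspond to the vectors fixed by its $\rho$-image. Hence
\[
r(X)=2n(X)-\delta(X),
\]
and $r$ is additive over connected components. Here $\delta(X)$ is $2$ if the $\rho$-image is trivial, $1$ if it is generated by one reflection, and $0$ otherwise.

\begin{prop}\label{prop:classify}
An even critical $\Orth(2)$-colored graph is orientable or is a Bottema graph.
\end{prop}

Here is the plan. By Proposition~\ref{prop:structure}, a non-orientable example without cuts satisfies a linear relation, which forces a Bottema cycle with $\Delta_0=\{1,-1\}$. Orientable cuts can be replaced by single edges. When none is left, every minimal cut is a pair of edges differing by a reflection, and these pairs form a Bottema cycle with $\Delta_0=\{1,\sigma\}$.

\subsection{Proof of Proposition~\ref{prop:classify}}
Let $F$ be a counterexample with the fewest edges, and put $n=n(F)$. So $F$ is even, critical and non-orientable, and it is not a Bottema graph. By Theorem~\ref{thm:parity}, $F$ is dependent and its proper subsets are independent.

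\paragraph{First observations}
Criticality implies that $F$ is connected, and non-orientability gives $\delta(F)\le1$. We also have the following.
\begin{itemize}
\item[(F1)] A non-empty $X\subseteq F$ with $|X|\ge2n(X)$ is equal to $F$, and then $|X|=2n(X)$.
\item[(F2)] Every loop is colored by a non-trivial rotation. Indeed, a loop colored $1$ has $r=0$, and a loop colored by a reflection is critical by itself and is not even.
\item[(F3)] Parallel non-loop edges, when given the same direction, have different colors. Otherwise two of them would form a critical set, so they would be all of $F$, which is non-orientable.
\end{itemize}

\begin{lemma}\label{lem:nosplit}
A non-orientable edge set does not split.
\end{lemma}
\begin{proof}
It contains a cycle $1,\dots,k$, with $k\ge1$, whose $\rho$-value is a reflection. Switch so that its last edge is colored $\diag(1,-1)$ and the others are colored $1$. Put $z_j=x_j+\mathrm{i}y_j$ and $w_j=x_j-\mathrm{i}y_j$. The $2k$ forms of the cycle are the differences of cyclically consecutive terms of $z_1,\dots,z_k,w_1,\dots,w_k$. They are a minimal linearly dependent family, so a splitting would put all of them in the same summand. This is impossible, as they include both forms of an edge.
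\end{proof}

\paragraph{Linear relations}
\begin{lemma}\label{lem:linear}
Let $S\subseteq F$ be non-orientable, and let $Q=\sum_{e\in S}\omega_e\ell_e$ with all $\omega_e\ne0$. If no monomial of $Q$ involves two different vertices, then $S=F$ and $Q\ne0$.
\end{lemma}
\begin{proof}
For $e=ij$ we have $\ell_e=\|\p_i\|^2+\|\p_j\|^2-2\iprod{\p_i}{\gamma_e\p_j}$. So $\sum\omega_e\gamma_e=0$ on each class of parallel non-loop edges of $S$. Rotations and reflections span complementary spaces of complex $2\times2$ matrices, so the sum vanishes on each kind separately. Hence a class that contains a color of one kind contains at least two of that kind. If it has exactly two, then by (F3) they are $\gamma$ and $-\gamma$, with equal weights.

If some class contains both kinds, it has at least four edges on two vertices. Otherwise, by (F2), $S$ has a cycle of length $k\ge3$ with an odd number of reflections. The classes along this cycle have at least $2k$ edges on $k$ vertices.

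In either case (F1) shows that these edges are all of $F$. So $S=F$, and $F$ consists of $n$ pairs $\{\gamma_i,-\gamma_i\}$ arranged in a cycle, an odd number of them being pairs of reflections. After switching, the last pair is $\{\sigma,-\sigma\}$ and the others are $\{1,-1\}$. If $\omega_i$ is the weight on the $i$th pair, then
\[
Q=2\sum_i\omega_i\bigl(\|\p_i\|^2+\|\p_{i+1}\|^2\bigr).
\]
If $Q=0$, the $\omega_i$ alternate in sign around the cycle. Then $n$ is even and $F$ is a Bottema cycle, contrary to assumption.
\end{proof}

By Proposition~\ref{prop:structure}(a) and these two lemmas, $F$ has a cut.

\paragraph{The shape of a cut}
Let $S$ be any cut, and $T=F\setminus S$. Every component $X$ of $S$ has $r(X)\ge|X|+1$, so $S$ is connected. The same holds for $T$. Let $k$ be the number of vertices that they share. The forms in $U_S$ involve only these vertices. From $r(S)+r(T)-r(F)=2$ we get
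\begin{equation}\label{eq:k}
2k=2+\delta(S)+\delta(T)-\delta(F),\qquad\text{where }\ \delta(F)\le\min\{1,\delta(S),\delta(T)\}.
\end{equation}

\begin{lemma}\label{lem:sides}
Both $S$ and $T$ are non-orientable. Moreover, either $k=1$, or else $k=2$, $\delta(S)=\delta(T)=1$ and $\delta(F)=0$.
\end{lemma}
\begin{proof}
The second statement follows from the first and \eqref{eq:k}. Suppose that one side is orientable, so that its $\delta$ is $0$ or $2$. By \eqref{eq:k}, after possibly exchanging $S$ and $T$, one of the following holds:
\begin{itemize}
\item[(i)] $S$ is orientable, $\delta(S)=\delta(T)=0$, and $k=1$;
\item[(ii)] $\delta(S)=2$, $\delta(T)\le1$, and $k=2$;
\item[(iii)] $\delta(S)=\delta(T)=2$, $\delta(F)=0$, and $k=3$.
\end{itemize}
Switch so that $S$ is colored by rotations in case (i), and by $1$ in the other cases. At a generic real $\p$ there is a real relation $\sum_{e\in F}\omega_e\,d\ell_e=0$ with all $\omega_e\ne0$. The linear form
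\[
\lambda=\sum_{e\in S}\omega_e\,d\ell_e=-\sum_{e\in T}\omega_e\,d\ell_e
\]
is non-zero and lies in $U_S$. It vanishes on the infinitesimal rotation $J\p=(J\p_i)$, because rotation preserves the lengths in $S$.

\emph{Cases (i) and (ii).} In case (i), let $*$ be a loop colored $-1$ at the shared vertex. In case (ii), let $*$ be an edge colored $1$ between the two shared vertices. The forms of $*$ are a basis of $U_S$; in case (ii) this is because $\spn S$ vanishes on translations. The forms in $U_S$ that vanish on $J\p$ make up a line, which contains both $\lambda$ and $d\ell_*$. So $F'=T\cup\{*\}$ is dependent.

By Lemma~\ref{lem:replace}, $F'$ is critical, and so it is even by Theorem~\ref{thm:parity}. It is non-orientable because $F$ is, and it has fewer edges than $F$. Hence $F'$ is a Bottema graph. In case (i) this is impossible, since $F'$ has a loop. In case (ii), $|S|=2n(S)-3$, and every non-empty $X\subseteq S$ has $|X|<r(X)\le2n(X)-2$. So $S$ is a Laman graph, and $F$ is a Bottema graph, a contradiction.

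\emph{Case (iii).} As $T$ has trivial $\rho$-image, there are $s_v\in\Orth(2)$ with $\gamma_e=s_i^{-1}s_j$ for all $e=ij\in T$. Since $F$ is non-orientable, the $s_v$ at the three shared vertices $a,b,c$ do not all have the same determinant. We may therefore assume that $s_a=1$, that $s_b$ is a rotation, and that $s_c$ is a reflection. Also $s_b\ne1$, for otherwise a non-zero vector fixed by $s_c$ would give a non-zero collapsed realization of $F$.

Identify $\lambda$ with its components $\lambda_a,\lambda_b,\lambda_c\in\R^2$. It vanishes on the translations of $S$ and of $T$, so
\[
\lambda_a+\lambda_b+\lambda_c=0,\qquad \lambda_a+s_b\lambda_b+s_c\lambda_c=0 .
\]
As $s_b-1$ is invertible, we get $\lambda_a=M_a\lambda_c$ and $\lambda_b=M_b\lambda_c$, for matrices that do not depend on $\p$ and satisfy $M_a+M_b=-1$. In particular $\lambda_c\ne0$.

The form $\lambda$ also vanishes on the infinitesimal rotations of $S$ and of $T$. On the shared vertices these are $(J\p_a,J\p_b,J\p_c)$ and $(J\p_a,J\p_b,-J\p_c)$. Hence $\lambda_c$ is parallel to $\p_c$, and
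\[
\iprod{M_a\p_c}{J\p_a}+\iprod{M_b\p_c}{J\p_b}=0 .
\]
Since $\p$ is generic, $M_a=M_b=0$, a contradiction.
\end{proof}

\paragraph{Minimal cuts}
\begin{lemma}\label{lem:pair}
We have $\delta(F)=0$. Every minimal cut $S$ consists of two parallel edges $e,e'$, joining distinct vertices $a$ and $b$. Its complement $T$ is connected, contains all vertices, and has $\delta(T)=1$. Moreover, $\ell_e-\ell_{e'}$ is the product of a form in $\p_a$ and a form in $\p_b$, both of which lie in $\spn T$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sides} and~\ref{lem:nosplit}, $S$ does not split. So Proposition~\ref{prop:structure}(b) gives $\sum_{e\in S}\omega_e\ell_e=\varphi\psi$, and the right side involves only the shared vertices. Lemma~\ref{lem:linear} rules out $k=1$. Thus there are two shared vertices $a,b$, with $\delta(S)=\delta(T)=1$ and $\delta(F)=0$.

Switch so that $S$ is colored by $\{1,\sigma\}$. By (F2), $S$ has no loops. By (F3), the colors in each parallel class of $S$ are linearly independent, so each class contributes a monomial involving both of its ends. Hence all edges of $S$ join $a$ to $b$, and there are exactly two. Now
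\[
\varphi\psi=\omega(x_a-x_b)^2+\omega'(x_a+x_b)^2+(\omega+\omega')(y_a-y_b)^2 .
\]
The left side is a quadratic form of rank two. So $\omega'=-\omega$, and $\varphi\psi=-4\omega x_ax_b$.
\end{proof}

\paragraph{A normal form}
Fix a minimal cut $S$, with its edges directed from $a$ to $b$. Switch so that $T$ is colored by $\{1,\sigma\}$, and let $\gamma,\gamma'$ be the resulting colors of $S$. The forms in $\spn T$ vanish on vertical translations. So Lemma~\ref{lem:pair} shows that $\iprod{\p_a}{(\gamma-\gamma')\p_b}$ is a non-zero multiple of $x_ax_b$.

Thus the orthogonal matrices $\gamma$ and $\gamma'$ have the same second column, and their first columns are opposite and horizontal. This leaves the pairs $\{1,\sigma\}$ and $\{-1,-\sigma\}$. Since $\delta(F)=0$, the colors of $S$ are $-1$ and $-\sigma$.

Call a pair of parallel edges of $T$ a \emph{link} if deleting it separates $a$ from $b$ in $T$.

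\begin{lemma}\label{lem:link}
Every minimal cut $S_1\subseteq T$ is a link.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pair}, $S_1$ is a parallel pair, and $F\setminus S_1$ is connected and has a non-zero collapsed realization. All colors are diagonal, so in this realization $|x_i|$ and $|y_i|$ do not depend on $i$. The two edges of $S$ force $x_a=0$ and $y_a=-y_b$. Hence $y_a\ne y_b$. But $y_i$ is constant on each component of $T\setminus S_1$.
\end{proof}

\paragraph{The graph $T$ is a doubled path}
Suppose that there are $j$ links. Deleting them from $T$ leaves components $X_0,\dots,X_j$, in order from $a\in X_0$ to $b\in X_j$, with consecutive ones joined by a link. Let $X_i$ have $n_i$ vertices. If $X_i$ has an edge, then $|X_i|<r(X_i)\le2n_i-1$. So $|X_i|\le2n_i-2$ in all cases, and
\[
2n-2=|T|=2j+\sum_i|X_i|\le2j+2n-2(j+1)=2n-2 .
\]
Therefore $|X_i|=2n_i-2$ for every $i$.

Suppose that some $n_i\ge2$. Then $|X_i|\ge2$ and $r(X_i)=|X_i|+1$. The set $Y=F\setminus X_i$ has $2(n-n_i)+2$ edges. It meets $X_i$ only in the vertex $u$ where the preceding link ends and the vertex $v$ where the next link begins. Here $u=a$ if $i=0$, and $v=b$ if $i=j$. By (F1) we have $u\ne v$, and so $|Y|=2n(Y)-2$.

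Place $u$ and all vertices of $X_0,\dots,X_{i-1}$ at $(0,1)$, and place the other vertices of $Y$ at $(0,-1)$. This is a non-zero collapsed realization of $Y$. So $r(Y)\le|Y|+1$, and equality holds because $F$ is critical. Thus $X_i$ is a cut, and it contains a minimal cut. By Lemma~\ref{lem:link} that cut is a link, which is impossible since the links were deleted.

Hence every $X_i$ is a single vertex. So $F$ is a doubled cycle on vertices $1,\dots,n$, with the last pair colored $\{-1,-\sigma\}$ and the others colored $\{1,\sigma\}$.

\paragraph{The cycle has even length}
The field generated by the $\ell_e$ contains every $x_ix_{i+1}$, with indices modulo $n$. If $n$ is odd, it then contains every $x_i^2$. The forms $y_{i+1}-y_i$ for $i<n$, and $y_n+y_1$, are then algebraic over this field, and hence so are all the $y_i$. The field would have transcendence degree $2n=|F|$, although $F$ is dependent.

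So $n$ is even, and $F$ is a Bottema cycle. This contradiction completes the proof. \eop

\section{Infinitesimal rigidity of symmetric frameworks}
We now return to an arbitrary group $\Gamma\le\Euc(2)$.

\subsection{Infinitesimal rigidity}
The functions $\ell_e$ are constant on the orbits of the centralizer of $\Gamma$. A generic orbit has dimension $t(\Gamma)$, because a generic framework has two distinct joints. At a generic $\p$, the constant rank theorem shows that the level set of the $\ell_e$ is a manifold whose codimension is the rank of the $d\ell_e$ (cf.\ \cite{AR78}).

So a generic framework is rigid if and only if this rank is $2n-t(\Gamma)$. It is minimally rigid if and only if its colored graph is independent and $m=2n-t(\Gamma)$. It therefore suffices to prove the first sentence of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:main}}\mbox{}

\paragraph{The Maxwell direction}
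Let $(G,\bgamma)$ be independent. It has no loop colored $1$, since such a loop has $\ell_e=0$. Given a non-empty connected edge set $X$, switch its colors into its $\rho$-image $H$. The centralizer of $H$ preserves the lengths in $X$, and its generic orbits on the realizations of $X$ have dimension $t(H)$. This gives \eqref{eq:sparse}. Proposition~\ref{prop:bottema} excludes Bottema subgraphs.

\paragraph{The Laman direction}
Let $(G,\bgamma)$ be sparse and dependent, with edge set $E$. We find a Bottema subgraph.

Write $\gamma\p=L(\gamma)\p+c(\gamma)$, and introduce a new variable $\tau$. For $e=ij$, let $f_e,g_e=u\pm\mathrm{i}v$, where
\[
(u,v)=L(\gamma_e)\p_j+\tau c(\gamma_e)-\p_i .
\]
Add an element $e_0$ with $f_{e_0}=g_{e_0}=\tau$. Since $q_e/\tau^2=\ell_e(\p/\tau)$, the products indexed by $E\cup\{e_0\}$ are algebraically dependent.

For $F\subseteq E$, let $r_0(F)$ be the rank of its forms after setting $\tau=0$. This is the sum of $2n(X)-\delta(X)$ over the components $X$ of $F$. Since $\delta\le t$, sparsity gives
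\[
|F|\le r_0(F)\le r(F),\qquad |F\cup\{e_0\}|\le r_0(F)+1=r(F\cup\{e_0\}).
\]
By Theorem~\ref{thm:parity}, there is an even critical set $F$. The set $\{e_0\}$ is critical and not even, so $e_0\notin F$. Then $|F|=r_0(F)=r(F)$, which means that $\tau\notin\spn F$. Consequently $r=r_0$ on subsets of $F$. So $r$ is additive over the components of $F$, and $F$ is connected.

Since $\tau\notin\spn F$, the forms of $F$ have a common real zero with $\tau=1$. This is a realization $\p^0$ with $\gamma_e\p^0_j=\p^0_i$ for all $e=ij\in F$. Switch at each vertex $i$ by the translation that takes $\p^0_i$ to the origin. Now $F$ is colored by $\Orth(2)$, and it is still even and critical.

If $F$ were orientable, its $\rho$-image would be a group of rotations about the origin. Then $t(F)=\delta(F)+1$, and $|F|=2n(F)-\delta(F)$ would violate \eqref{eq:sparse}. So $F$ is a Bottema graph by Proposition~\ref{prop:classify}. \eop

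\subsection{Proof of Corollary~\ref{cor:klein}}
If $\Gamma$ contains no Klein four-group, there are no $\Gamma$-colored Bottema graphs. If it contains one, then $t(\Gamma)=0$. The Bottema cycle on two vertices is then sparse and has $2n-t(\Gamma)=4$ edges, but it is dependent. \eop

\subsection{Proof of Theorem~\ref{thm:flex}}
The unknowns $(\p,c)$ range over a space of dimension $2n+\dim Z$, and a generic orbit of the trivial motions has dimension $t^*$. As above, a generic framework is minimally rigid if and only if $m=2n+\dim Z-t^*$ and the $\ell_e$ are algebraically independent. Each $\ell_e$ is a product of two linear forms in $(\p,c)$, so Theorem~\ref{thm:parity} gives both the criterion and the algorithm. \eop

\subsection{Remarks}\label{sec:remarks}
The algorithm of Theorem~\ref{thm:parity}, applied to the forms in the proof of Theorem~\ref{thm:main}, also recognizes $\Gamma$-Laman graphs. In either model, the greedy algorithm then computes the generic rank of any colored graph, and so decides its rigidity.

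The function $r$ in Theorem~\ref{thm:flex} can be read off from the $\rho$-images. Counting collapsed realizations gives
\[
r(F)=h(F)+\sum_X\bigl(2n(X)-\delta(X)\bigr),
\]
where $X$ runs over the components of $F$. Here $h(F)$ is the codimension in $Z$ of the space of those $c$ for which the $\rho$-image of each component, acting by $\Phi_c$, has a fixed point.

Proposition~\ref{prop:classify} does not extend to flexible lattices. Take $\Gamma=pm$, with a reflection $\sigma$ and a translation $\theta$ along its mirror, of variable length $b$. Color a doubled cycle of even length $n$ by $\{1,\sigma\}$ on all pairs but the last, and by $\{\theta,\theta\sigma\}$ on the last. Measure $x$ from the mirror. The forms of the $i$th pair span $x_i$, $x_{i+1}$ and one of the $n$ independent forms $y_2-y_1,\dots,y_n-y_{n-1},\,y_1-y_n+b$. It follows that the graph is critical. The two $\ell_e$ of each pair differ by $\pm4x_ix_{i+1}$, so the graph is dependent, and hence even. Yet it is non-orientable, and $pm$ contains no Klein four-group. Listing all even critical graphs for flexible lattices remains open.

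\end{document}
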